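# Classifying the Bialgebraic Semantics of String Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonchi, Piedeleu, Sobociński and Zanasi gave two distributive laws for string diagrams with Frobenius structure. They proved that one implements synchronisation à la Hoare and the other synchronisation à la Milner. We ask which other laws exist.

The laws that keep the usual rules for sequential and parallel composition correspond bijectively to the ways of making the label set a disjoint union of abelian groups. Our main theorem does not assume the usual rules. Over finitely many labels, a law is equivalent to one of this family if and only if it is monotone and every non-empty behaviour passes some test. A companion criterion covers infinite label sets, and counterexamples show that the conditions are needed.

Each law of the family is the exact semantics of a process calculus, with Hoare and Milner synchronisation as the two extreme cases.

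## 1 Introduction

A process calculus must decide what happens when several processes share a channel. In Hoare's answer, they all perform the same action. In Milner's, their actions combine and opposite ones cancel. Many other policies can be described by synchronisation algebras [5], and the syntax of processes gives little reason to prefer one to another.

String diagrams come with equations, and an operational semantics has to respect them. Bonchi, Piedeleu, Sobociński and Zanasi [3] expressed this requirement in the framework of Turi and Plotkin [16]: a semantics is a distributive law of a monad of diagrams over a functor of labelled transitions. For Carboni-Walters (CW) props, where wires may split and merge, they built a *black* law and a *white* law. Their main theorem matches the first with Hoare synchronisation and the second with Milner synchronisation.

We extend that theorem from two examples to a classification. The answer is in terms of *abelian groupoids*, meaning disjoint unions of abelian groups. The processes on a channel agree on a group, as with Hoare, and add their actions inside it, as with Milner.

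Groupoids are to be expected if composition is interpreted by the usual rules, because Pavlovic [14] identified them with the classical structures in the category of relations. An arbitrary law, however, need not compose transitions relationally. Its rules may have many premises, copy or discard their arguments, and rewire their targets. The label of a boundary need not even split into labels of individual wires.

Our main contribution, Theorem 5, excludes all of this under two conditions on a law with finitely many labels. The law must have no negative premises, and no non-empty behaviour may deadlock in every environment. The usual composition rules are then a consequence, up to a change of notation that leaves bisimilarity untouched. The unconditional statement, that every law comes from a groupoid, is false.

We then prove the process correspondence for every groupoid (Theorem 11). It describes all transitions of a translated process, without the restriction on actions made in [3], and gives full abstraction.

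*Structure of the paper.* §2 presents an example and §3 the background. We treat laws with the usual composition rules in §4 and arbitrary laws in §5. Processes are the subject of §6, and §7 discusses related work. The three theorems are proved in the appendices.

## 2 Motivating Example

Consider a channel that carries both messages and the ticks of a clock. Take the labels $\mathbb Z\sqcup\{t\}$. Integers are added as usual, $t+t=t$, and the sum of $t$ and an integer is undefined. On a shared channel, declare
$$\mathtt f:=1.\mathtt f'+t.\mathtt f,\qquad \mathtt g:=(-1).\mathtt g'+t.\mathtt g .$$
Then $\mathtt f\,|\,\mathtt g$ has a handshake with label $0$ and a joint tick with label $t$. Neither process can send while the other ticks. Both joint moves remain possible when the channel is hidden, since $0$ and $t$ are the neutral elements of the groups $\mathbb Z$ and $\{t\}$.

This policy is neither black nor white, yet it respects the Frobenius equations. Compare the handshake algebra of CCS, where two sends on the same channel cannot happen together. One might hope to accommodate it by changing the rules for composing diagrams. Theorem 5 shows that no monotone, testable change of rules can do so.

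## 3 Background: Diagrams and Distributive Laws

**CW props.** A CW prop is a prop with arrows $\delta:1\to2$, $\varepsilon:1\to0$, $\mu:2\to1$ and $\eta:0\to1$ forming a special commutative Frobenius algebra. We write $;$ and $\oplus$ for the two compositions and $\sigma$ for the symmetry. Put $\mathsf{cup}=\eta;\delta$ and $\mathsf{cap}=\mu;\varepsilon$. These satisfy the snake equations, so wires can be bent. The scalar $\ell=\eta;\varepsilon$ is the *loop*, and a CW prop is *loop-free* if $\ell=id_0$.

**Diagrams as hypergraphs.** The arrows of the free CW prop $\mathcal S(\Sigma)$ are isomorphism classes of finite $\Sigma$-labelled hypergraphs with interfaces, composed by gluing [2]. The free loop-free CW prop $\mathcal H(\Sigma)$ is obtained by deleting nodes that meet neither an edge nor the interface [4, 10].

A *closed* diagram is one without edges. It consists of a partition of its endpoints and a number of loops. In the loop-free case only the partition remains, and we call it a *wiring*.

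**Behaviours.** Fix a non-empty set $A$ of labels and an infinite cardinal $\kappa\ge|A|$. The behaviour functor of [3] is
$$\mathcal FX(n,m)=\mathcal P_\kappa\big(A^n\times X(n,m)\times A^m\big),$$
where $\mathcal P_\kappa$ takes subsets of size at most $\kappa$. A *behaviour* is thus a set of transitions $(v,x,w)$, with *label* $(v,w)$ and *target* $x$. We write $\bullet$ for the empty word.

**Laws.** A *law* $\lambda$ is a distributive law of the monad $\mathcal S$ over $\mathcal F$. Laws correspond to liftings of $\mathcal F$ to $\mathcal S$-algebras [11, 16], and these algebras are the CW props [3]. So a law gives $\mathcal FX$ the structure of a CW prop $\mathcal F_\lambda X$ for each CW prop $X$, in such a way that $\mathcal Fh$ is a CW morphism whenever $h$ is. We call the last property *naturality*.

A *specification* $\beta:\Sigma\to\mathcal{FS}(\Sigma)$ extends to a CW morphism $\beta^\sharp:\mathcal S(\Sigma)\to\mathcal F_\lambda\mathcal S(\Sigma)$. This is a transition system on diagrams, and its bisimilarity is a congruence.

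**Supports.** Let $1$ be the terminal CW prop. The arrows of $\mathcal F_\lambda1$ are sets of labels, which we call *supports*. The CW morphism $\mathrm{supp}:\mathcal F_\lambda X\to\mathcal F_\lambda1$ forgets targets. A *state* is a behaviour of sort $(0,n)$.

## 4 Bialgebraic Semantics from Abelian Groupoids

A law is *standard* if it interprets the prop operations by the rules of [3]:
$$U;V=\{(u,\,x;y,\,w):(u,x,v)\in U,\ (v,y,w)\in V\},$$
$$U\oplus V=\{(vv',\,x\oplus y,\,ww'):(v,x,w)\in U,\ (v',y,w')\in V\},$$
with identities $\{(v,id_n,v):v\in A^n\}$ and symmetry $\{(ab,\sigma,ba):a,b\in A\}$.

**Definition 1.** An *abelian groupoid* $G$ on $A$ is a partition of $A$ with an abelian group structure on each block. The sum $a+b$ is defined when $a$ and $b$ share a block, and $E$ is the set of neutral elements. The *groupoid law* $\lambda_G$ is the standard law that interprets $\mu,\delta,\eta,\varepsilon$ as
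$$\{(ab,\mu,a+b)\},\qquad \{(a+b,\delta,ab)\},\qquad \{(\bullet,\eta,e):e\in E\},\qquad \{(e,\varepsilon,\bullet):e\in E\}.$$

Singleton blocks give the black law, and a single block gives a white law.

**Theorem 2.** *The map $G\mapsto\lambda_G$ is a bijection from abelian groupoids on $A$ to standard laws. The same holds for standard liftings defined only on loop-free CW props.*

The proof is in Appendix A. At the level of labels it is a variant of Pavlovic's theorem [14]. A law could also let a generator evolve into a different closed diagram, and the proof shows that this never happens.

## 5 Bialgebraic Semantics in General

### 5.1 The Classification

Renaming labels turns a standard law into a non-standard one, so we need a notion of equivalence.

**Definition 3.** Laws $\lambda$ and $\lambda'$ are *equivalent* if there are CW isomorphisms $\theta_X:\mathcal F_\lambda X\to\mathcal F_{\lambda'}X$, natural in loop-free $X$, that preserve and reflect inclusion.

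**Definition 4.** Below, $S$ and $T$ range over supports of states. A law is

- *monotone* if $;$ and $\oplus$ preserve inclusion in $\mathcal F_\lambda X$ for every loop-free $X$;
- *synchronous* if for all $n,m$ there is a bijection $j:A^n\times A^m\to A^{n+m}$ with $S\oplus T=j(S\times T)$;
- *testable* if $S\ne\emptyset$ exactly when $S;R\neq\emptyset$ for some support $R$ with no outputs;
- *non-blocking* if $S\oplus T=\emptyset$ exactly when $S=\emptyset$ or $T=\emptyset$;
- *additive* if $S\mapsto S;c$ preserves unions for every closed diagram $c$.

Monotonicity expresses the absence of negative premises. The other four conditions do not mention targets.

**Theorem 5.** *Let $\lambda$ be a law.*

1. *For any $A$, the law $\lambda$ is equivalent to a groupoid law if and only if it is monotone and synchronous.*
2. *For finite $A$, the following are equivalent:*
   - *(a) $\lambda$ is equivalent to a groupoid law;*
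   - *(b) $\lambda$ is monotone and testable;*
   - *(c) $\lambda$ is monotone, additive and non-blocking.*

*The groupoid is unique up to isomorphism.*

The proof is in Appendix B. For $|A|=1,2,3,4$ there are therefore exactly $1,2,3,6$ monotone testable laws up to equivalence. On two labels, the only ones are the black law and the white law of $\mathbb Z_2$.

For a law covered by the theorem, the operation $(U,V)\mapsto\delta;(U\oplus V)$ on singleton supports of sort $(1,0)$ is the addition of a groupoid. Every label can thus synchronise with itself and has an inverse. This excludes the CCS algebra of §2. Part 1 likewise excludes $(\mathbb N,+)$ for monotone synchronous laws.

Equivalence does not affect the resulting semantics.

**Proposition 6.** *Suppose that $\lambda$ is equivalent to $\lambda_G$. For every specification $\beta$ there is a specification $\beta'$ such that $(\lambda,\beta)$ and $(\lambda_G,\beta')$ induce the same bisimilarity on $\mathcal S(\Sigma)$.*

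*Proof.* Let $q:\mathcal S(\Sigma)\to\mathcal H(\Sigma)$ delete loops. If $Y$ is loop-free, so is $\mathcal F_{\lambda_G}Y$, and hence so is $\mathcal F_\lambda Y$. Therefore $\mathcal Fq\circ\beta^\sharp=\gamma\circ q$ for a CW morphism $\gamma:\mathcal H(\Sigma)\to\mathcal F_\lambda\mathcal H(\Sigma)$.

Since $q$ is surjective, we can choose $\beta'$ with $\mathcal Fq\circ\beta'=\theta\circ\gamma$ on $\Sigma$. Then $q$ is a coalgebra morphism from $\beta^\sharp$ to $\gamma$, and from $\beta'^\sharp$ to $\theta\gamma$. It remains to compare $\gamma$ with $\theta\gamma$.

Bisimilarity of $\gamma$ is a congruence. So it is the kernel of a CW morphism $h$ onto a loop-free $Y$ that is also a coalgebra morphism to some $\gamma_Y$. By naturality, $h$ is a coalgebra morphism from $\theta\gamma$ to $\theta\gamma_Y$. Thus $\gamma$-bisimilar diagrams are $\theta\gamma$-bisimilar. The converse is symmetric. ∎

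### 5.2 The Conditions Are Needed

**Example 7 (testability).** In the white law of $\mathbb Z_2$, call a transition *odd* if the entries of its label sum to $1$. All constants have only even transitions, and parity adds under $;$ and $\oplus$.

Modify both compositions by forbidding the combination of two odd transitions. A term then keeps precisely those derivations that use at most one odd transition of its variables. Each axiom of CW props has every variable once on each side, so the axioms still hold.

The resulting law is monotone and additive, but $\{1\}\oplus\{1\}=\emptyset$. It is therefore not equivalent to a groupoid law.

**Example 8 (loops).** Instead, allow two odd transitions to combine, but add a loop to the target. A derivation with $r$ odd premises gains $\lfloor r/2\rfloor$ loops under any bracketing, so this is again a law.

It agrees with the white law on loop-free props, but not on the initial CW prop. There, a groupoid law on two labels has two singleton states $U$ of sort $(0,1)$ with $U;R=\eta;\varepsilon$ for some $R$, whereas this law has one. Hence Theorem 5 would fail if Definition 3 ranged over all CW props.

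**Example 9 (finiteness).** Take the black law on $B=\mathbb N\times\mathbb N$, and let the permutations of $\mathbb N$ act on second coordinates. The invariant behaviours form a CW sub-prop, naturally in $X$. They can be viewed as behaviours labelled by orbits on $B^{n+m}$.

There is one orbit when $n+m=0$ and countably infinitely many otherwise. Choosing bijections therefore gives a law over $A=\mathbb N$. It is monotone, testable, additive and non-blocking. However, the product of two singletons of sort $(0,1)$ consists of two orbits, so it is not synchronous.

**Example 10 (monotonicity).** Start from the black law on $\{0,1\}$. Exchange the labels $00\leftrightarrow01$ and $11\leftrightarrow10$ in those states whose support is exactly $\{00,11\}$ or $\{01,10\}$. Transporting the structure along this natural bijection gives a testable law. It is not monotone, since $\{0\};\delta=\{00\}$ and $\{0,1\};\delta=\{01,10\}$.

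## 6 Groupoids as Hoare and Milner Synchronisation

### 6.1 Syntax

We use the calculus of [3]:
$$P::=\mathtt f\ \mid\ P|P\ \mid\ \nu a(P)\ \mid\ P\rho ,$$
where $a$ is a name and $\rho$ is a finitely supported permutation of names. Each variable $\mathtt f$ has a finite alphabet $al(\mathtt f)$, and
$$al(P|Q)=al(P)\cup al(Q),\qquad al(\nu a(P))=al(P)\setminus\{a\},\qquad al(P\rho)=\rho[al(P)].$$

Let $\Sigma$ have a generator $\mathtt f$ of sort $(|al(\mathtt f)|,0)$ for each variable. For finite $N\supseteq al(P)$, the diagram $\langle\!\langle P\rangle\!\rangle_N$ has inputs indexed by $N$ and no outputs:

- $\langle\!\langle\mathtt f\rangle\!\rangle_N$ is $\mathtt f$, with $\varepsilon$ on each remaining wire.
- $\langle\!\langle P|Q\rangle\!\rangle_N=\delta_N;(\langle\!\langle P\rangle\!\rangle_N\oplus\langle\!\langle Q\rangle\!\rangle_N)$, where $\delta_N$ splits every wire.
- $\langle\!\langle\nu a(P)\rangle\!\rangle_N$ is $(id\oplus\eta);\langle\!\langle P\rangle\!\rangle_{N\cup\{a\}}$ if $a\notin N$, and $\langle\!\langle\nu a(P)\rangle\!\rangle_{N\setminus\{a\}}\oplus\varepsilon$ otherwise.
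- $\langle\!\langle P\rho\rangle\!\rangle_N$ is $\langle\!\langle P\rangle\!\rangle_{\rho^{-1}[N]}$, with each wire $a$ renamed $\rho(a)$.

### 6.2 Semantics

Fix an abelian groupoid $G$. An action of $P$ is a function $\alpha:al(P)\to A$. Each variable has a declaration $\mathtt f:=\sum_{i\in I}\alpha_i.P_i$, with $I$ finite, each $\alpha_i$ an action of $\mathtt f$, and $al(P_i)\subseteq al(\mathtt f)$. (The inclusion is printed the other way in [3], whose proof uses this direction.) The rules are
$$\frac{}{\mathtt f\xrightarrow{\alpha_i}P_i}\qquad
\frac{P\xrightarrow{\alpha}P'\quad Q\xrightarrow{\alpha'}Q'}{P|Q\xrightarrow{\alpha+\alpha'}P'|Q'}\qquad
\frac{P\xrightarrow{\alpha}P'}{\nu a(P)\xrightarrow{\alpha\setminus a}\nu a(P')}\qquad
\frac{P\xrightarrow{\alpha}P'}{P\rho\xrightarrow{\alpha\circ\rho^{-1}}P'\rho}.$$
Here $\alpha+\alpha'$ is the sum on shared names, where it must be defined, and agrees with $\alpha$ or $\alpha'$ elsewhere. The rule for restriction removes $a$ from the domain, and requires $\alpha(a)\in E$ if $a\in al(P)$.

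**Hoare and Milner synchronisation.** Add an idle summand $0.\mathtt f$ to each declaration. The groupoid $\{0\}\sqcup\{1\}$ then gives the Hoare rules of [3], and $\mathbb Z$ gives the Milner rules.

**Semantic correspondence.** Put $\beta(\mathtt f)=\{(\alpha_i,\langle\!\langle P_i\rangle\!\rangle_{al(\mathtt f)},\bullet):i\in I\}$ and run diagrams under $\lambda_G$. For $w:N\to A$, write $P\overset{w}{\Longrightarrow}_NP'$ if $P\xrightarrow{\alpha}P'$ for some $\alpha$ that $w$ extends by neutral labels.

**Theorem 11.** *Let $G$ be any abelian groupoid and let $al(P)\subseteq N$. For all $w$ and $d$,*
$$\langle\!\langle P\rangle\!\rangle_N\xrightarrow{w}d\quad\text{if and only if}\quad P\overset{w}{\Longrightarrow}_NP'\ \text{ and }\ d=\langle\!\langle P'\rangle\!\rangle_N\ \text{ for some }P'.$$
*Consequently, two processes with alphabets in $N$ are bisimilar for $\Longrightarrow_N$ if and only if their diagrams are bisimilar.*

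The proof is in Appendix C. The correspondence theorem of [3, §6] is the case where $G$ is $\{0\}\sqcup\{1\}$ or $\mathbb Z$ and $w$ vanishes outside $al(P)$. Theorems 2 and 5 add a converse: up to equivalence, the laws satisfying their conditions offer no other synchronisation mechanism.

## 7 Related and Future Work

The closest work is [3], which supplies the framework, the two basic laws and the translation of processes. The link between Frobenius algebras in relations and groupoids is due to Pavlovic [14] and to Heunen, Contreras and Cattaneo [9]. Mehta and Zhang [13] study such algebras without a dagger, and Kalampakas [10] uses disjoint unions of abelian groups to evaluate graph automata. The existence of $\lambda_G$ follows readily from [3, 14], and we make no claim to it. These works take relational composition as given, whereas Theorem 5 derives it.

De Francesco Albasini, Sabadini and Walters [5] describe Winskel's synchronisation algebras by commutative semigroups and monoids in relations. In their account the monoid is additional to the Frobenius structure. Our restrictions arise because the wires themselves implement the policy. Hoare and Milner synchronisation are also compared in synchronised hyperedge replacement [12].

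Monotone specifications are studied by Rot [15]. Goncharov et al. [8] prove uniqueness results for distributive laws of functors over the powerset monad, a different type of law from ours. Our reduction to states follows Fong and Spivak [7]. The use of exponential growth in Lemma 17 was suggested by Deligne's theorem on tensor categories [6], and its group theory is Bochert's [1].

We have not settled whether additivity can be omitted from condition (c) of Theorem 5. Rules whose targets may contain the source diagrams, and rules for name mobility, need a different type of law and remain to be classified.

## A Proof of Theorem 2

The standard rules make $\mathcal FX$ a prop, naturally in $X$ [3]. The supports in Definition 1 satisfy the Frobenius equations as relations [14]. In such an equation, every transition of either side has that side as its target, and the two targets are equal in $X$. So $\lambda_G$ is a law, and $G$ can be read off from $\mu$.

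Conversely, take a standard law. By naturality, the targets of its four generators are closed diagrams. The argument below works with or without loops.

**Labels.** Let $a\cdot b$ be the set of $c$ such that $\mu$ has label $(ab,c)$, and let $E$ be the support of $\eta$. The product extends to subsets, and is associative and commutative.

The unit law gives $e\cdot a\subseteq\{a\}$ for every $e\in E$, with equality for some $e$. If equality holds for $e$ and $e'$, then $e\cdot e'$ is a non-empty subset of $\{e\}\cap\{e'\}$. So this unit is unique, and we call it $0_a$. We have $0_e=e$. Associativity shows that $c\in a\cdot b$ implies $0_a=0_b=0_c$. Partition $A$ by the value of $0_a$.

By the snake equations, the supports of $\mathsf{cup}$ and $\mathsf{cap}$ are mutually inverse relations on $A$. They are symmetric, so both are the graph of an involution $a\mapsto\bar a$. Since $\mathsf{cap}=\mu;\varepsilon$, we have $a\cdot\bar a\neq\emptyset$.

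The equation $\delta=(id\oplus\mathsf{cup});(\mu\oplus id)$ says that $\delta$ has label $(c,ab)$ exactly when $a\in c\cdot\bar b$. Hence $\delta;\mu=id$ reads $\bigcup_bc\cdot\bar b\cdot b=\{c\}$. Taking $c=0_b$ yields $\bar b\cdot b=\{0_b\}$.

For $a,b$ in one block, $(a\cdot b)\cdot\bar b=\{a\}$, so $a\cdot b$ is non-empty. If $c\in a\cdot b$, then $c\cdot\bar b$ is a non-empty subset of $\{a\}$. Therefore $a\cdot b=c\cdot\bar b\cdot b=\{c\}$. Each block is thus an abelian group with $\bar a=-a$, and $\delta$ has the required labels. So does $\varepsilon=(id\oplus\eta);\mathsf{cap}$.

**Targets.** By the unit law, every target of $\mu$ at a label $(a0_a,a)$ connects its first input to its output.

Let $m$ be a target of $\mu$ at $(ab,a+b)$, and let $m'$ be one at $((a+b)\bar b,a)$. By associativity, $(m\oplus id);m'=(id\oplus m'');m'''$ for targets $m''$ and $m'''$, with $m'''$ at $(a0_a,a)$. This diagram connects its first input to its output, so $m$ does too. Commutativity gives the same for the second input. Thus $m$ is $\mu$ up to loops, and dually for $\delta$.

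The targets of $\eta$ and $\varepsilon$ have a single endpoint, so they are also correct up to loops. Finally, every target occurs in an instance of the special, unit or counit law, where the composite is $id$. Loops persist under composition, so there are none. ∎

## B Proof of Theorem 5

Groupoid laws satisfy all five conditions of Definition 4. An equivalence is an order isomorphism on each hom-set, so it preserves them. It also induces a bijection of singleton supports of sort $(0,1)$ that respects $(S\oplus T);\mu$. This gives necessity and uniqueness.

For sufficiency, let $\lambda$ be monotone and let all CW props $X$ be loop-free. We use the following notation.

- A transition of a state is written $(a,x)$, and $[a,x]$ is the corresponding singleton.
- For states $U,V$ on $n$ wires, $\langle U,V\rangle$ is the scalar obtained by joining corresponding wires with caps.
- $\top$ is the full support. Supports are regarded as states with the closed target $\eta^{\oplus n}$.

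By bending and monotonicity, testability says that $\langle S,\top\rangle\ne\emptyset$ exactly when $S\neq\emptyset$.

A synchronous law is testable. Indeed $\emptyset$ is absorbing for $\oplus$, so $\langle\emptyset,\top\rangle=\emptyset\oplus\langle\emptyset,\top\rangle=\emptyset$. Moreover, the $n$-fold cup is contained in $\top=\top\oplus\top$, so the snake equation gives $S\subseteq\langle S,\top\rangle\oplus\top$.

In §B.1–B.3 we assume that **$\lambda$ is monotone and testable, and either $A$ is finite or $\lambda$ is synchronous**. In §B.4 we show that (c) implies (b).

### B.1 Rules

An *operation* is a map on one or two states that uses each argument once and is built from $\oplus$, composition with closed diagrams, and fixed states with closed targets. Operations are monotone and natural.

For supports $S,T$, let $U_S,V_T$ be states over a free prop $\mathcal H(\Sigma)$ with $\kappa$ distinct variables as targets at each label. A *rule* of an operation $o$, with *guard* $(S,T)$, is a transition $(c,t)\in o(U_S,V_T)$. We call $c$ its *conclusion*. Unary operations are treated in the same way.

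**Lemma 12.** *The transitions of $o(U,V)$ are exactly the instances of the rules whose guards lie within the supports of $U$ and $V$. An instance replaces each variable by a target that the corresponding argument has at the same label.*

*Proof.* A target $t$ contains finitely many variables. Any assignment to them extends to a substitution mapping $U_S,V_T$ onto the restrictions of $U,V$ to $S,T$. By naturality and monotonicity, the instance belongs to $o(U,V)$. Conversely, take $S,T$ to be the supports of $U,V$. Naturality then shows that every transition is an instance. ∎

**Lemma 13.** *The target of a rule contains exactly one variable occurrence from each argument. For a scalar behaviour $Z$, we have $Z\oplus U=\{(a,s\oplus x):s\in Z,\ (a,x)\in U\}$.*

*Proof.* The unit scalar is not $\emptyset$, for otherwise $\emptyset;R=R$ would contradict testability. Its targets are closed, so it is $\{id_0\}$.

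A commutative monoid $M$ defines a loop-free CW prop in which every hom-set is $M$, both compositions are multiplication, and all constants are $1$. We call its elements *marks*. Take $M$ free on sufficiently many generators, including $g$ and $h$.

Consider a rule for the product of a scalar and a state, and send its scalar variables to $1$. By the unit law, what remains of the target is a single variable, belonging to the conclusion label. Therefore
$$\{g\}\oplus U=\{(a,g^kx):(a,x)\in U,\ k\in K(a,\mathrm{supp}\,U)\}$$
for some sets $K(a,T)\subseteq\mathbb N$. These are non-empty for $a\in T$ and increase with $T$.

The other unit law gives $\{g\}\oplus\{h\}=\{gh\}$. Associativity then gives
$$\{(gh)^k:k\in K(a,T)\}=\{g^kh^l:k,l\in K(a,T)\}.$$
So $K(a,T)$ is a singleton $\{k(a)\}$, which is independent of $T$ by monotonicity.

By naturality and testability, $\langle[a,x],\top\rangle=\{x^j:j\in J\}$ for a non-empty set $J$ independent of $x$. Since
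$$\langle\{g\}\oplus[a,1],\top\rangle=\{g\}\oplus\langle[a,1],\top\rangle=\{g\},$$
we get $k(a)j=1$ for $j\in J$. Hence $k(a)=1$.

Every operation satisfies $o(\{g\}\oplus U,V)=\{g\}\oplus o(U,V)$, by the axioms of props. Take $U,V$ with all marks $1$. A rule with $r$ variable occurrences from the first argument produces $g^r$ on the left, while the right has only the mark $g$. So $r=1$, and likewise for the second argument.

Finally, a rule for a scalar times a state now has the form $(a,(s\oplus u);w)$, with $u$ at label $a$ and $w$ a wiring. The unit law forces $w=id$. It also provides such a rule with guard $(\{\bullet\},\{a\})$. ∎

The target of any rule is thus $(u\oplus v);w$, or $u;w$ in the unary case, for a unique wiring $w$. We call the labels of $u$ and $v$ the *active* labels of the rule.

### B.2 Parallel Composition

**Lemma 14.** *There are bijections $(a,b)\mapsto a\cdot b$ from $A^n\times A^m$ to $A^{n+m}$, and permutations $\pi_{a,b}$, such that for all states*
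$$U\oplus V=\{(a\cdot b,\ (x\oplus y);\pi_{a,b}):(a,x)\in U,\ (b,y)\in V\}.$$

*Proof.* Let $p$ be the operation pairing the first $n$ wires with $\top$, and let $p'$ pair the last $m$ wires with $\top$. Then
$$p(U\oplus V)=\langle U,\top\rangle\oplus V,\qquad p'(U\oplus V)=\langle V,\top\rangle\oplus U,\qquad\langle p(W),\top\rangle=\langle p'(W),\top\rangle .$$

*Choosing $a\cdot b$.* Fix $a,b$ and put $D=\{a\}\oplus\{b\}$. By testability, $p(D)=\{b\}$ and $p'(D)=\{a\}$. Let $W$ have support $D$, with a distinct generator $g_c$ as its mark at each $c\in D$.

The scalar $\langle p(W),\top\rangle$ is non-empty, so by Lemma 13 it contains some $g_c$. This mark must occur in both $p(W)$ and $p'(W)$. So $p$ has a rule with active label $c$, conclusion $b$ and guard within $D$. Call its wiring $r$. Likewise $p'$ has such a rule with conclusion $a$. Define $a\cdot b=c$.

*The label $c$ determines $a$ and $b$.* Consider any rule of $\oplus$ with conclusion $c$. Let its active labels be $a',b'$ and its wiring $w$. Let $U,V$ have full support, with one distinct variable at each label. Then $U\oplus V$ contains $(c,(u_{a'}\oplus v_{b'});w)$, and its support contains $D$. Applying the chosen rule of $p$ gives
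$$\big(b,\ (u_{a'}\oplus v_{b'});w;r\big)\in\langle U,\top\rangle\oplus V .$$
By Lemma 13, every target at label $b$ on the right is a scalar times $v_b$. Consequently
$$b'=b\qquad\text{and}\qquad w;r=z\oplus id_m\ \text{ for some wiring }z:n\to0.\tag{1}$$
The same argument with $p'$ gives $a'=a$ and the symmetric equation for $w$.

Now $a\cdot b$ is the conclusion of a rule with guard $(\{a\},\{b\})$, so $(a,b)\mapsto a\cdot b$ is injective. For finite $A$ it is surjective by counting. For synchronous $\lambda$ it is the bijection $j$. In either case, every rule with active labels $a,b$ has conclusion $a\cdot b$.

*The wiring is a unique permutation.* By (1), each of the last $m$ inputs of $w$ lies in a block with an output and no other input. By symmetry, so does each of the first $n$. There are only $n+m$ outputs, so $w$ is a permutation.

Equation (1) now says that output $i$ of $r$ is connected to exactly one input of $r$, namely $w(n+i)$. As $r$ was fixed before $w$, this determines $w$ on its last $m$ inputs. The rule of $p'$ determines it on the first $n$.

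So all rules with active labels $a,b$ have the same conclusion and wiring, and one of them has guard $(\{a\},\{b\})$. Lemma 12 gives the formula. ∎

**Normalisation.** Iterating Lemma 14 on one-wire states gives
$$[a_1,u_1]\oplus\dots\oplus[a_n,u_n]=[\phi(a),\ (u_1\oplus\dots\oplus u_n);\pi_a]$$
for a bijection $\phi$ of $A^n$ and permutations $\pi_a$. The maps $(a,x)\mapsto(\phi(a),x;\pi_a)$ induce natural order isomorphisms on states. Transporting the structure along them, we may assume that $\phi$ and all $\pi_a$ are identities. Associativity then gives $a\cdot b=ab$ and $\pi_{a,b}=id$. Thus **$\oplus$ is standard on states**.

**Permutations are standard on states** too. They act as order automorphisms, so they preserve unions and singletons. Their label and wiring on $[a,u]$ are determined by substituting $u_1\oplus\dots\oplus u_n$ for $u$, where they permute the factors.

### B.3 Sequential Composition

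We first record a *locality* property:

> A rule of $W\mapsto W;(\mathsf{cap}\oplus id_m)$ with active label $abc$, where $a,b\in A$ and $c\in A^m$, has conclusion $c$ and wiring $w\oplus id_m$. Here $w$ is the wiring of a rule of $\mathsf{cap}$ with active label $ab$.

To see this, apply the rule to $U\oplus V$, where $U$ and $V$ have full support and distinct variables on $2$ and $m$ wires. This product has full support, and the result must lie in $(U;\mathsf{cap})\oplus V$.

**Lemma 15.** *There is an involution $a\mapsto\bar a$ of $A$ such that the cup of $\mathcal F_\lambda X$ is $\Gamma=\{(\bar aa,\mathsf{cup}):a\in A\}$. Every rule of $\mathsf{cap}$ has an active label $a\bar a$ and wiring $\mathsf{cap}$.*

*Proof.* Let $\Gamma$ be the cup, and write $U\circ W=(U\oplus W);(\mathsf{cap}\oplus id)$. We use the same notation for diagrams. The snake equation says that $U\circ\Gamma=U$. Take states with distinct variables
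$$U=\{(a,u_a):a\in A\},\qquad V=\{(b,v_b):b\in A\},\qquad W=\{(bc,z_{bc}):bc\in\mathrm{supp}\,\Gamma\}.$$

By locality, each transition of $U\circ W$ has the form $(c,(u_a\oplus z_{bc});(w\oplus id))$. Substituting targets of $\Gamma$ for the variables of $W$ must turn it into $(c,u_c)$. This forces $a=c$ and $w=\mathsf{cap}$, and forces every target of $\Gamma$ at $bc$ to be $\mathsf{cup}$.

Every $bc\in\mathrm{supp}\,\Gamma$ does contribute a transition. Indeed, the support of $U\oplus W$ contains $\top\oplus\{b\}\oplus\{c\}$, which contracts to $\langle\top,\{b\}\rangle\oplus\{c\}\neq\emptyset$. Hence
$$U\circ W=\{(c,\ u_c\circ z_{bc}):bc\in\mathrm{supp}\,\Gamma\},$$
and this state has full support by the snake equation. Since $\Gamma;\sigma=\Gamma$, naturality also gives
$$V\circ(W;\sigma)=\{(b,\ v_b\circ(z_{bc};\sigma)):bc\in\mathrm{supp}\,\Gamma\}.$$

In any CW prop, $\langle U\circ W,V\rangle=\langle U,V\circ(W;\sigma)\rangle$. Take a rule of $\mathsf{cap}$ with active label $ab$ and wiring $w$, and any $b'$ with $b'a\in\mathrm{supp}\,\Gamma$. The left side then contains
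$$((u_a\circ z_{b'a})\oplus v_b);w .$$
On the right side, $v_b$ only occurs sharing a node with some $z_{bc}$. Therefore $b'=b$ and $w=\mathsf{cap}$.

By testability, each $a$ has at least one such rule. So there is exactly one $b'$ with $b'a\in\mathrm{supp}\,\Gamma$, and we call it $\bar a$. The symmetry of $\Gamma$ makes this an involution. ∎

The rules of $\mathsf{cap}$ might still need further premises in their guards. The next lemma removes them.

**Lemma 16.** *For every state $W$ on $2+m$ wires,*
$$W;(\mathsf{cap}\oplus id_m)=\{(c,\ x;(\mathsf{cap}\oplus id_m)):(a\bar ac,x)\in W\}.$$

*Proof.* Fix $b\in A$ and consider the support
$$Z=\mathrm{supp}\,\Gamma\ \cup\ \big((A\setminus\{b\})\times A\big).$$
Pair its first wire with $\{\bar b\}$ and its second with $\{b\}$. The two orders of doing so give the same scalar.

Start with the second wire. The result contains $b$, by the snake equation and $\mathrm{supp}\,\Gamma\subseteq Z$. It contains each $c\neq b$, by testability and $\{c\}\oplus\top\subseteq Z$. So it is $\top$, and the final scalar is non-empty.

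Start instead with the first wire. By locality and Lemma 15, only labels of $Z$ beginning with $b$ can contribute. The only such label is $b\bar b$, so the result is contained in $\{\bar b\}$. It follows that $\langle\{\bar b\},\{b\}\rangle\neq\emptyset$.

Hence $\{\bar bbc\};(\mathsf{cap}\oplus id_m)$ is non-empty for all $b$ and $c$, and a rule with guard $\{\bar bbc\}$ exists. Locality and Lemma 15 determine the conclusions and wirings of all rules. Lemma 12 gives the formula. ∎

**Conclusion of the argument.** For an arrow $U:n\to m$, let $\widehat U$ be the state on $n+m$ wires obtained by bending its inputs. Bending and its inverse are natural and monotone. Define
$$\theta(U)=\{(\bar v,x,w):(vw,\widehat x)\in\widehat U\},$$
where the bar acts letterwise. This is a natural order isomorphism.

In any CW prop, $\widehat{U\oplus V}$ is a permutation of $\widehat U\oplus\widehat V$. Similarly, $\widehat{U;V}$ is obtained from $\widehat U\oplus\widehat V$ by capping the outputs of $U$ against the inputs of $V$. Bent identities and symmetries are permuted products of cups.

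The normalisation and Lemmas 15 and 16 compute all these expressions. They show that $\theta$ carries the prop structure to the standard one. By the loop-free case of Theorem 2, the transported lifting is that of a groupoid law. This proves part 1, and that (b) implies (a).

### B.4 Non-Blocking Laws

**Lemma 17.** *If $A$ is finite and $\lambda$ is monotone, additive and non-blocking, then $\lambda$ is testable.*

*Proof.* We need Bochert's bound [1]: a group $K$ of permutations of $N$ points with no 3-cycle has index at least $\lceil N/2\rceil!$ in the symmetric group. We recall the argument.

Let $B$ be a smallest set of points whose pointwise stabiliser in $K$ is trivial, and suppose that $|B|>N/2$. The complement of $B$ is smaller, so some $g\ne1$ in $K$ moves only points of $B$. Let $i$ be one of the points it moves. By minimality, some $h\neq1$ in $K$ fixes $B\setminus\{i\}$ pointwise, and $h$ must move $i$. Then $g$ and $h$ move exactly one common point, so their commutator is a 3-cycle. Hence $|B|\le N/2$, and $|K|\le N!/(N-|B|)!$ gives the bound.

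Since $\emptyset$ is absorbing for $\oplus$, it fails every test. Now let $S\ne\emptyset$ be a support on $k$ wires. The case $k=0$ is immediate. Otherwise treat $k$ wires as one *cable*, with the induced Frobenius structure, and write $S^r$ for the product of $r$ copies of $S$ under $\mu$. Choose $N$, a power of $3$, with
$$\lceil N/2\rceil!>|A|^{k(2N+1)}.$$

Let $W$ be a support on at most $2N+1$ cables, $N$ of them distinguished, and let $c$ be closed. We claim:

> $(\dagger)$ If $W;c\ne\emptyset$, there is a 3-cycle $\gamma$ of distinguished cables such that $W;\gamma;c$ and $W;\gamma^{-1};c$ are non-empty.

By additivity, $\{w\};c\neq\emptyset$ for some $w\in W$. Permutations of cables permute the labels, so the stabiliser of $w$ has index at most $|A|^{k(2N+1)}$. It therefore contains a 3-cycle, and $(\dagger)$ follows.

First take $W=(S;\delta)^{\oplus N}$ and $c=\mu^{\oplus N}$, distinguishing the second output of each $\delta$. Then $W;c=S^{\oplus N}$, which is non-empty because $\lambda$ is non-blocking. Inserting $\gamma$ attaches three copies of $S$ to one connected wiring, so the resulting diagram contains $S^3$ as a subdiagram. As $\emptyset$ is absorbing, $S^3\neq\emptyset$. Repeating the argument with $S^3$ in place of $S$, and so on, gives $S^N\ne\emptyset$.

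Next, draw $S^N$ as a chain: $\eta$ followed by $N$ copies of $L=(id\oplus S);\mu$. Bend the input of each $L$. This writes $S^N=W;c$, where $W=\eta\oplus\widehat L^{\oplus N}$ and $c$ caps each input against the preceding output. Distinguish the $N$ inputs and apply $(\dagger)$.

Say $\gamma$ moves the positions $i<j<l$. One of $\gamma^{\pm1}$ joins the input of copy $i$ to the output of copy $j-1$. Copies $i,\dots,j-1$ then form a closed ring. This ring is a scalar factor of a non-empty support, so it is non-empty. It contains a copy of $S$, so it has the form $S;R$. ∎

Thus (c) implies (b), and Theorem 5 is proved. ∎

## C Proof of Theorem 11

Two facts follow by induction on processes. First, $P\xrightarrow{\alpha}P'$ implies $al(P')\subseteq al(P)$. Second, using $\delta;(\varepsilon\oplus\varepsilon)=\varepsilon$ for parallel composition,
$$\langle\!\langle P\rangle\!\rangle_{N\cup\{a\}}=\langle\!\langle P\rangle\!\rangle_N\oplus\varepsilon\qquad\text{whenever }al(P)\subseteq N\text{ and }a\notin N.\tag{2}$$
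We prove the equivalence by induction on $P$, for all $N$ at once.

- **Variables.** The generator $\mathtt f$ contributes some $\alpha_i$, and each $\varepsilon$ contributes an arbitrary neutral label. By (2), the target is $\langle\!\langle P_i\rangle\!\rangle_N$.

- **Parallel composition.** The transitions of $\langle\!\langle P|Q\rangle\!\rangle_N$ have labels $w_1+w_2$, where $w_1$ and $w_2$ label transitions of the two components and the sum is defined on every wire. By induction, $w_1$ and $w_2$ extend actions $\alpha$ of $P$ and $\alpha'$ of $Q$ by neutral labels, and the target is $\langle\!\langle P'|Q'\rangle\!\rangle_N$.

  At a shared name, the sum is that of $\alpha$ and $\alpha'$. At a name in just one alphabet, exactly one neutral label can be added, and it changes nothing. At any other name, the possible sums are exactly the neutral labels. So the labels obtained are precisely the neutral extensions of $\alpha+\alpha'$.

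- **Restriction.** Suppose that $a\notin N$. Precomposing with $\eta$ keeps the transitions of $\langle\!\langle P\rangle\!\rangle_{N\cup\{a\}}$ that are neutral at $a$, and changes their targets to $\langle\!\langle\nu a(P')\rangle\!\rangle_N$. If $a\in al(P)$, neutrality is the side condition of the rule. Otherwise a neutral label at $a$ is always available.

  If $a\in N$, apply this to $N\setminus\{a\}$. The additional $\varepsilon$ supplies an arbitrary neutral label at $a$, and the target is correct by definition.

- **Renaming.** Both sides reindex labels and targets along $\rho$.

Thus $\langle\!\langle-\rangle\!\rangle_N$ is a coalgebra morphism from the transition system $\Longrightarrow_N$ to that of diagrams. Such a map preserves and reflects bisimilarity. ∎
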